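\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Non-Gaussian fluctuations of the integrated density of states]
{Non-Gaussian fluctuations of the integrated density of states for percolation Hamiltonians on lattices}
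\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit law of the error in the finite volume approximation of the integrated density of states at energy zero, for a class of bipartite percolation Hamiltonians in dimension $d\ge3$. This law is not Gaussian. The cause is a spontaneous symmetry breaking: on a large torus, the non-local zero modes occupy exactly one of the two sublattices. The class contains percolation on $\Z^d$ with random hopping and unweighted Bernoulli percolation on a Cayley graph of $\Z^d\times\Z/W\Z$. The main tool is a Peierls argument for the rank of a random matrix whose entries may be discrete.
\end{abstract}

\maketitle

\section{Introduction}

In classical statistics the Glivenko--Cantelli theorem is followed by Donsker's theorem: the error of the empirical distribution function, multiplied by the square root of the sample size, is asymptotically Gaussian, whether or not the underlying distribution has atoms. For random operators on lattices, the first of these theorems has a well developed counterpart. Normalized eigenvalue counting functions converge uniformly in the energy to the integrated density of states \cite{LV}. Schumacher, Schwarzenberger and Veseli\'c \cite{SSV} made this part of a Glivenko--Cantelli theory for almost additive functions, with error estimates, and confidence regions were derived in \cite{KSSV}. Uniform convergence is of particular interest for percolation Hamiltonians, whose integrated density of states has jumps \cite{KE,CCFST,Ves}.

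Much less is known about the law of the error. Gaussian limits have been obtained for one-dimensional operators \cite{Rez,KP}, for polynomial test functions in any dimension \cite{GW}, and recently for the counting function of the planar Anderson model \cite{Su}. Since each random variable changes the counting function only by a bounded amount, one might expect a central limit theorem in general.

Our main result, Theorem~\ref{thm:main}, shows that this is false in every dimension $d\ge3$, and identifies the limit which appears instead. For the percolation Hamiltonians of Assumption~\ref{ass}, the rescaled error at energy zero converges to $\alpha G+\beta|G'|$, with independent Gaussians $G,G'$ and $\beta>0$. Theorem~\ref{thm:break} explains the absolute value. Besides its local zero modes, a torus of side $L$ carries on the order of $L^{d/2}$ further ones, and these all live on the same, randomly selected, sublattice. Theorem~\ref{thm:inf} describes the infinite lattice, where the zero modes do not percolate and the Green function at energy zero fails to be square summable.

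Such a sublattice symmetry breaking was discovered numerically by Bhola, Biswas, Islam and Damle \cite{BBID}, for maximum matchings of the cubic lattice with equally many vacancies on both sublattices. Related phenomena are known for sparse random matrices without geometry, see \cite{CCKLR,GKSS}. We are not aware of an earlier proof for lattice Hamiltonians.

The proof combines three ingredients. The first is the approach of Ding and Zhuang \cite{DZ} to the random field Ising model, in which a Peierls map acts on the disorder; see \cite{CZLZ} for a general version. It rests on the coarse graining of Chalker \cite{Cha} and Fisher, Fr\"ohlich and Spencer \cite{FFS}. As in work on the hard-core model \cite{Dob,ACHP}, a unit translation replaces the spin flip. The second ingredient is Odlyzko's bound \cite{Odl} on the probability that a random vector lies in a subspace. The third, which connects the two, is an exact form of the almost additivity of the nullity. It is needed because the rank of a matrix with discrete entries is not given by a matching number, so that no spin model with a local energy is at hand.

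Section~\ref{sec:not} contains the model and the results, and Section~\ref{sec:idea} an outline of the argument. The geometric and the probabilistic parts of the Peierls estimate are in Sections~\ref{sec:geo} and~\ref{sec:prob}. The estimate is applied to $\Z^d$ in Section~\ref{sec:inf} and to the torus in Section~\ref{sec:tor}.

\section{Notation and main results}\label{sec:not}

Let $d\ge3$. We work on $\Z^d$ and on the tori $\T=(\Z/L\Z)^d$, where $L\ge8$ is always even. Their elements are called \emph{sites}, and nearest neighbors are joined by \emph{edges}. Distances and diameters refer to the maximum norm. We write $A$ and $B$ for the sets of even and odd sites, and put $\sigma_x:=1$ on $A$ and $\sigma_x:=-1$ on $B$. The set of edges with exactly one endpoint in $D$ is denoted by $\partial D$.

Fix $W\in\N$, $p\in(0,1]$ and a compactly supported probability measure $\mu$ on $\mathbb C$. Over each site $x$ lie $W$ \emph{vertices} $(x,1),\dots,(x,W)$. Each is \emph{open} with probability $p$, and $n_x$ is the number of open vertices over $x$. Each edge $e=\{x,x+e_k\}$ carries a $W\times W$ matrix $T_e$ whose entries have law $\mu$. All these variables are independent. They form the configuration $\omega$, with law $\PP$. The \emph{percolation Hamiltonian} is the self-adjoint operator on $\ell^2$ of the open vertices with
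\[
 H\bigl((x,i),(x+e_k,j)\bigr):=T_e(i,j),\qquad
 H\bigl((x+e_k,j),(x,i)\bigr):=\overline{T_e(i,j)},
\]
and all other entries zero. We write $H_L$ for the operator on $\T$ when the distinction matters.

\begin{Assumption}\label{ass}
The model is diluted, i.\,e.\ $p<1$ or $\mu\{0\}>0$. There is $\kappa\in(0,1)$ with $\mu\{t\}\le\kappa$ for all $t\in\mathbb C$, and one of the following holds.
\begin{enumerate}
\item[(H1)] \emph{Nearest neighbor model:} $W=1$, $1-p\le\ve_0$ and $\kappa\le\ve_0$.
\item[(H2)] \emph{Spread-out model:} $W\ge W_0$.
\end{enumerate}
The constants $\ve_0=\ve_0(d)>0$ and $W_0=W_0(d,p,\kappa)$ are fixed in Section~\ref{sec:prob}.
\end{Assumption}

\begin{Remark}
Case (H1) allows arbitrarily weak continuous hopping disorder, random phases, and hopping with finitely many values. Case (H2) allows $\mu=q\delta_1+(1-q)\delta_0$ for any $q\in(0,1)$, and any $p\in(0,1]$. Then $H$ is the plain adjacency operator of Bernoulli bond, or site-bond, percolation on a Cayley graph of $\Z^d\times\Z/W\Z$. The number $W$ stays fixed as $L\to\infty$.
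\end{Remark}

Let $\chi_x$ be the projection onto the vertices over $x$. The eigenvalue counting function and the integrated density of states are
\[
 f_L(E):=\Tr\chi_{(-\infty,E]}(H_L),\qquad
 f^*(E):=\E\Tr\bigl(\chi_0\,\chi_{(-\infty,E]}(H)\bigr).
\]
Their jumps at zero are $Z_L:=\dim\ker H_L$ and $z^*:=f^*(0)-f^*(0-)$.

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{ass} there are $\alpha,\alpha'\ge0$ and $\beta>0$ such that, in distribution as $L\to\infty$,
\[
 L^{d/2}\Bigl(\frac{f_L(0)}{L^d}-f^*(0)\Bigr)\to\alpha G+\beta|G'|,
 \qquad
 L^{d/2}\Bigl(\frac{Z_L}{L^d}-z^*\Bigr)\to\alpha'G+2\beta|G'|,
\]
where $G,G'$ are independent standard Gaussians.
\end{Theorem}

Both limits have a positive third cumulant. By convergence of types, no centering and scaling of $f_L(0)$ has a non-degenerate Gaussian limit.

Elements of $\ker H$ are called \emph{modes}. The support of a function, or of a space of functions, is the set of sites over which it does not vanish. For a finite set $\Lambda$ of sites, let $\cK_A(\Lambda)$ be the space of modes supported in $A\cap\Lambda$, and $z_A(\Lambda)$ its dimension. On the torus we drop the argument $\Lambda=\T$. The same notation is used for $B$, so that $\ker H_L=\cK_A\oplus\cK_B$. Let $\cS_A\subseteq\cK_A$ be spanned by those elements whose support has diameter at most $\sqrt L$, and set $g_A:=z_A-\dim\cS_A$. Define $\cS_B$ and $g_B$ likewise.

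\begin{Theorem}\label{thm:break}
Under Assumption~\ref{ass}, with probability tending to one, exactly one of the numbers $g_A,g_B$ is positive, and
\[
 L^{-d/2}(g_A,g_B)\to2\beta\bigl(\max\{G',0\},\max\{-G',0\}\bigr)
\]
in distribution. Moreover, the site $0\in A$ satisfies
\[
 \liminf_{L\to\infty}\PP(0\in\supp\cK_A\mid g_A>0)\ge\tfrac45,\qquad
 \limsup_{L\to\infty}\PP(0\in\supp\cK_A\mid g_B>0)\le\tfrac15.
\]
\end{Theorem}

For a space $\cE$ of functions supported on one sublattice, let $V(\cE)$ consist of the sites of $\supp\cE$ and their neighbors. On $\Z^d$, let $V_A$ and $V_B$ be the sets obtained in this way from the $\ell^2$ modes on $A$ and on $B$.

\begin{Theorem}\label{thm:inf}
Under Assumption~\ref{ass} the following holds on $\Z^d$.
\begin{enumerate}
\item[(i)] A given site lies in a connected component of $V_A$ of diameter at least $\ell$ with probability at most $Ce^{-c\ell^{1/3}}$, where $c,C>0$. The same is true for $V_B$.
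\item[(ii)] With probability at least $p/2$, a given vertex $o$ is open and the spectral measure $\nu_o$ of $\delta_o$ satisfies $\nu_o\{0\}=0$ and $\int E^{-2}\,\mathrm d\nu_o(E)=\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (ii) says that the Simon--Wolff condition \cite{SW} fails at $E=0$ although $\delta_o$ is orthogonal to the kernel. It concerns a single energy and makes no claim about the spectral type. Our results do not cover unweighted nearest neighbor percolation on $\Z^d$ itself, for which the bound of Lemma~\ref{la:idle} is too weak.
\end{Remark}

A translation by $e_1$ preserves $\PP$ and exchanges $A$ and $B$. Hence every statement below also holds with the sublattices exchanged.

\section{Illustration of the idea of proof}\label{sec:idea}

For a finite set $D$ of sites let $s(D):=\sum_{x\in D}\sigma_xn_x$. Since $H_L$ maps each sublattice into the other, its spectrum is symmetric and its off-diagonal block has index $s(\T)$. That is,
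\begin{equation}\label{eq:index}
 f_L(0)=\tfrac12\Bigl(\sum_xn_x+Z_L\Bigr),\qquad z_A-z_B=s(\T).
\end{equation}
Thus $g_A-g_B=s(\T)-\dim\cS_A+\dim\cS_B$. The proof follows the line
\[
 Z_L=\dim\cS_A+\dim\cS_B+g_A+g_B
 \overset{(1)}{=}\dim\cS_A+\dim\cS_B+|g_A-g_B|
 \overset{(2)}{\approx}z^*L^d+L^{d/2}\bigl(\alpha'G+2\beta|G'|\bigr).
\]
Step (1) asserts that non-local modes do not occur on both sublattices at once. Step (2) is the ordinary central limit theorem, once $\dim\cS_A$ and $\dim\cS_B$ are known to be sums of almost local terms.

Both steps require that the support of the kernel has no large boundaries. If a mode on $A$ ends at a surface consisting of $N$ edges, it solves a linear system in which the equations outnumber the unknowns by $\tau N$ on average, where
\[
 \tau:=\frac{pW}{2d}.
\]
There are two ways for this to happen. Many equations along the surface may be redundant, which is exponentially unlikely. Otherwise, translating the disorder on one side of the surface by one step changes a nullity, or $s$, by an amount of order $\tau N$. The natural size of such a change is the square root of the enclosed volume. For $d\ge3$ this is much smaller than $N$, as in the argument of Imry and Ma \cite{IM}.

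\section{Walls and almost additivity of the nullity}\label{sec:geo}

This section is deterministic and takes place on $\T$. A set $P$ is \emph{closed} if it contains all neighbors of $A\cap P$. Put $M:=\T\setminus P$ and $N:=|\partial P|$. Every edge of $\partial P$ joins $B\cap P$ to $A\cap M$. We denote the two sets of endpoints by $\partial_BP$ and $\partial_AP$, and set
\[
 P^\circ:=P\setminus\partial_BP,\qquad M^\circ:=M\setminus\partial_AP.
\]
Counting edges gives $N=2d(|B\cap P|-|A\cap P|)$. With $\bar s:=s-\E s$ this yields
\begin{equation}\label{eq:tension}
 s(P)=\bar s(P)-\tau N,\qquad s(M)=\bar s(M)+\tau N.
\end{equation}

Let $K_P$ be the submatrix of $H$ with rows over $B\cap P$ and columns over $A\cap P$. List the rows over $\partial_BP$ last. Call a row \emph{redundant} if it lies in the span of its predecessors, and let $\rho(P)$ be the number of redundant rows over $\partial_BP$. The kernel of $K_P$ is $\cK_A(P)$, and the linear relations among the rows over $P^\circ$ form a space of dimension $z_B(P^\circ)$. Therefore
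\begin{equation}\label{eq:rho}
 z_A(P)=s(P)+z_B(P^\circ)+\rho(P).
\end{equation}
Finally, let $r(P,\Lambda)$ be the rank of the map which restricts $\cK_A(\Lambda)$ to $\partial_AP$.

Sites and edges are called \emph{cells}, and $\omega_c$ denotes the variables attached to the cell $c$. Given a second configuration $\omega'$ and a set $D$ of sites, define
\[
 \omega^D_c:=\begin{cases}
 \omega_c&\text{if }c\not\subseteq D,\\
 \omega_{c+e_1}&\text{if }c\subseteq D\text{ and }c+e_1\subseteq D,\\
 \omega'_c&\text{otherwise.}\end{cases}
\]
No variable is used twice. Thus $\omega^D$ has law $\PP$ if $\omega,\omega'$ are independent with law $\PP$.

\begin{Lemma}\label{la:wall}
Let $P$ be closed and $A\cap P\subseteq\Lambda\subseteq\T$. Then
\begin{align}
 \tau N-\rho(P)-r(P,\Lambda)&\le z_A(\Lambda;\omega^P)-z_A(\Lambda;\omega)+\bar s(P),\label{eq:flipP}\\
 \tau N-\rho(P)-r(P,\T)&\le z_B(\T;\omega^M)-z_B(\T;\omega)-\bar s(M).\label{eq:flipM}
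\end{align}
\end{Lemma}

\begin{proof}
The operator $H$ maps functions on $A\cap P$ to functions on $P$, and functions on $A\cap M^\circ$ to functions on $M$. So a mode on $A$ which vanishes on $\partial_AP$ splits into two modes, and
\[
 z_A(\Lambda)=r(P,\Lambda)+z_A(P)+z_A(\Lambda\cap M^\circ).
\]
Together with \eqref{eq:rho} we obtain
\begin{equation}\label{eq:split}
 z_B(P^\circ)+z_A(\Lambda\cap M^\circ)=z_A(\Lambda)-s(P)-\rho(P)-r(P,\Lambda).
\end{equation}
Whether a function is a mode depends only on the sites of its support, their edges and their neighbors. For $\psi\in\cK_B(P^\circ)$ these cells lie in $P$. The translate $\psi(\,\cdot+e_1)$ is supported in $A\cap P$, so its cells lie in $P$ as well. Hence it is a mode for $\omega^P$. The cells relevant to $\cK_A(\Lambda\cap M^\circ)$ lie in $M$, so these modes persist in $\omega^P$. The two families have disjoint supports. Thus the left side of \eqref{eq:split} is at most $z_A(\Lambda;\omega^P)$, and \eqref{eq:tension} gives \eqref{eq:flipP}.

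In the same way, the passage to $\omega^M$ preserves $\cK_B(P^\circ)$ and translates $\cK_A(M^\circ)$ to $B\cap M$. For $\Lambda=\T$ the left side of \eqref{eq:split} is therefore at most $z_B(\T;\omega^M)$. Since $z_A-s(P)=z_B+s(M)$ by \eqref{eq:index}, we get \eqref{eq:flipM}.
\end{proof}

We next describe the sets to which the lemma will be applied. For a vertex $o$ over $B$, let $\cK_A^o(\Lambda)\supseteq\cK_A(\Lambda)$ consist of the functions $\psi$ supported in $A\cap\Lambda$ for which $H\psi$ vanishes except possibly at $o$.

\begin{Definition}
A closed set $P$ is \emph{filled} if $\partial_BP\subseteq V(\cK_A(P))$, and \emph{$o$-filled} if $\partial_BP\subseteq V(\cK_A^o(P))$. A \emph{wall} of a set $V$ is a set $P$ with $\partial P\ne\emptyset$ such that $1_P=1_V$ at all endpoints of $\partial P$.
\end{Definition}

\begin{Lemma}\label{la:filled}
Let $\cE$ be a subspace of $\cK_A(\Lambda)$, respectively of $\cK_A^o(\Lambda)$. Every wall $P$ of $V(\cE)$ is closed and filled, respectively $o$-filled. Moreover, $r(P,\Lambda)$ is at most the codimension of $\cE\cap\cK_A(\Lambda)$ in $\cK_A(\Lambda)$.
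\end{Lemma}

\begin{proof}
The set $V(\cE)$ is closed, and hence so is $P$. Every $\psi\in\cE$ vanishes on $\partial_AP$. This gives the bound on $r(P,\Lambda)$, and shows that $1_P\psi$ lies in $\cK_A(P)$, respectively $\cK_A^o(P)$. Each $b\in\partial_BP$ has a neighbor in $\supp\cE$. This neighbor is not in $\partial_AP$, so it is in $P$.
\end{proof}

The \emph{contours} of a set $V$ are the connected components of $\partial V$, two edges being adjacent if they belong to a common unit square. Each coordinate projection of the endpoints of a contour $\gamma$ is an arc of at most $|\gamma|+1$ sites. We call $\gamma$ \emph{short} if all these arcs have at most $L/2$ sites, and \emph{long} otherwise. A long contour has at least $L/2$ edges.

\begin{Lemma}\label{la:contour}
Each short contour $\gamma$ of $V$ equals $\partial D_\gamma$ for a subset $D_\gamma$ of its bounding box. Either $D_\gamma$ or its complement is a wall of $V$; we call $D_\gamma$ an \emph{island} or a \emph{hole} accordingly. We have
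\begin{equation}\label{eq:h}
 1_V=h+\sum_{\text{islands}}1_{D_\gamma}-\sum_{\text{holes}}1_{D_\gamma}.
\end{equation}
Here $h$ is constant if all contours are short. Otherwise $h$ is the indicator of a wall whose boundary is the union of the long contours.
\end{Lemma}

\begin{proof}
Lift the short contour $\gamma$ to $\Z^d$. It contains an even number of edges of each unit square, and thus of each cycle. So it is the boundary of a set, which can be chosen inside the bounding box because the complement of the box is connected. On a square containing an edge of $\gamma$, the sets $\partial V$ and $\partial D_\gamma$ coincide. Hence $1_V+1_{D_\gamma}$ is constant modulo $2$ on the endpoints of $\gamma$, which is the stated alternative.

The function $h$ defined by \eqref{eq:h} jumps only across long contours. Each $1_{D_\gamma}$ is constant on the endpoints of any other contour, and hence vanishes on those of a long one. So $h=1_V$ at the endpoints of long contours. If there are any, each site is joined to one of them by a path along which $h$ is constant.
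\end{proof}

Note that a connected component of $V$ which meets $D_\gamma$ is contained in $D_\gamma$.

\section{Redundant rows and uniform concentration}\label{sec:prob}

We assume $\ve_0\le1/5$ and $W_0\ge1/p$, so that $pW\ge4/5$. In this section the constants $c,C>0$ depend only on $d$ and on a lower bound for $p$.

\subsection{Redundant rows}
Fix $\Lambda\subseteq\T$ and $X\subseteq B$. Consider the submatrix of $H$ with columns over $A\cap\Lambda$ and rows over $B$, possibly without the row of a fixed vertex $o$. List the rows over $X$ last, site by site, in a fixed order. A row over $b\in X$ is \emph{idle} if it is redundant although some solution of all preceding equations is non-zero over a neighbor of $b$.

\begin{Lemma}\label{la:idle}
The number $J$ of idle rows satisfies $\PP(J>u)\le\kappa^{u/2}(1-\sqrt\kappa)^{-|X|}$ for $u\ge0$.
\end{Lemma}

\begin{proof}
Condition on the set of open vertices. All entries in the rows are then independent, and we reveal the rows in order. Before a row over $b$ is revealed, restrict the solution space of the preceding equations to the neighbors of $b$, and let $j$ be the dimension of the result. The row is redundant if and only if it annihilates this space. That condition determines $j$ of its random entries in terms of the others, so it has probability at most $\kappa^j$, cf.~\cite{Odl}. If it fails, $j$ decreases by one.

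Given the earlier sites, the number of idle rows over $b$ is thus stochastically dominated by $\sum_{j\ge1}\xi_j$, where the $\xi_j$ are independent and $\PP(\xi_j\ge k)=\kappa^{jk}$. We have
\[
 \prod_{j\ge1}\E\kappa^{-\xi_j/2}
 =\prod_{j\ge1}\frac{1-\kappa^j}{1-\kappa^{j-1/2}}
 \le\prod_{j\ge1}\frac{1-\kappa^{j+1/2}}{1-\kappa^{j-1/2}}
 =\frac1{1-\sqrt\kappa}.
\]
Hence $\E\kappa^{-J/2}\le(1-\sqrt\kappa)^{-|X|}$, and Markov's inequality applies.
\end{proof}

Set $\eta:=4/\log(1/\ve_0)$ in case (H1) and $\eta:=1/4$ in case (H2). The two parameters which govern our estimates are
\[
 \theta:=\frac{\kappa^{\tau/8}}{1-\sqrt\kappa},\qquad \Gamma:=\frac{\tau^2}{\eta W}.
\]
By the choice of $\ve_0$ and $W_0$ we can make $\theta$ as small and $\Gamma$ as large as we wish.

\subsection{Concentration}
Let $\omega'$ be an independent copy of $\omega$. Let $F$ be $z_A(\Lambda)$ or $z_B(\Lambda)$, fix a sign, and put
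\[
 Y_D:=F(\omega^D)-F(\omega)\pm\bar s(D).
\]
The right sides in Lemma~\ref{la:wall} are of this form, and $Y_\emptyset=0$.

\begin{Lemma}\label{la:conc}
For $D\ne D'$ and $u>0$ we have
\[
 \PP(Y_D-Y_{D'}>u)\le3\exp\Bigl(-\frac{cu^2}{\eta W|D\triangle D'|}\Bigr).
\]
\end{Lemma}

\begin{proof}
Split each $\omega_c$ into $W$ independent variables: the states of the vertices if $c$ is a site, and the rows of $T_c$ if $c$ is an edge. The function $F$ is the nullity of a matrix, and each variable affects at most one of its rows or one of its columns. Fix all variables but one. If the free variable is a state, $F$ takes two values differing by at most one. If it is a row of $T_c$, the affected row or column lies in the span of the others either always, or with probability at most $\kappa$. In all cases $F$ is a constant plus or minus a Bernoulli variable $\xi$ with mean $q\le\max\{1-p,\kappa\}$.

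We claim that $\log\E e^{t(\xi-q)}\le\eta t^2/2$ for all real $t$. In case (H2) this is Hoeffding's lemma. In case (H1) use the bound $\ve_0t^2e^{|t|}/2$ for $|t|\le\frac12\log(1/\ve_0)$, and the bound $|t|$ otherwise.

Let $\bar F$ be the average of $F$ over the variables of $k$ given cells. By Jensen's inequality, the claim passes to each of the $Wk$ martingale differences of $F-\bar F$. Thus
\[
 \E e^{t(F-\bar F)}\le e^{\eta Wkt^2/2}.
\]
Choose the cells $c$ for which $c$ or $c+e_1$ meets $D\triangle D'$. Then $k\le C|D\triangle D'|$, and $\omega^D,\omega^{D'}$ agree on all other cells. Consequently
\[
 Y_D-Y_{D'}=(F-\bar F)(\omega^D)-(F-\bar F)(\omega^{D'})\pm\bigl(\bar s(D)-\bar s(D')\bigr).
\]
Both configurations have law $\PP$, and the last term is a signed sum of $W|D\triangle D'|$ centered states. A Chernoff bound for each of the three terms finishes the proof.
\end{proof}

\begin{Definition}
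Let $\emptyset\ne X\subseteq\T$. A set $D$ is \emph{anchored at $X$} if $|D|\le L^d/2$, if $|X|\le16|\partial D|/p$, and if each contour $\gamma$ of $D$ has an endpoint within distance $|\gamma|$ of $X$. Let $\mathcal D_N(X)$ be the family of such sets with $|\partial D|=N$.
\end{Definition}

The next lemma is the coarse graining estimate of \cite{Cha,FFS}, extended to several contours.

\begin{Lemma}\label{la:chain}
We have $|\mathcal D_N(X)|\le e^{CN}$. If $\Gamma\ge C$, then
\[
 \PP\bigl(Y_D>\tau N/4\text{ for some }D\in\mathcal D_N(X)\bigr)\le e^{-c\Gamma N^{1/3}}.
\]
\end{Lemma}

\begin{proof}
For $j\ge0$ with $2^j\le L/2$, fix a product partition of $\T$ into boxes with sides in $[2^j,2^{j+1})$. Let $D_j$ be the union of the boxes of which $D$ occupies more than half. For larger $j$ put $D_j:=\emptyset$. Thus $D_0=D$. The discrete Poincar\'e inequality states, for a box $R$ with sides at most $\ell$, that
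\begin{equation}\label{eq:poinc}
 \min\{|R\cap D|,|R\setminus D|\}\le C\ell\,\bigl|\{e\in\partial D\mid e\subseteq R\}\bigr|.
\end{equation}
It gives $|D\triangle D_j|\le C2^jN$ for all $j$; for $2^j>L/2$ take $R=\T$.

Call two adjacent boxes a mixed pair if exactly one lies in $D_j$. By \eqref{eq:poinc} their union contains at least $c2^{j(d-1)}$ edges of $\partial D$. So there are at most $m_j:=\lfloor CN2^{-j(d-1)}\rfloor$ mixed pairs. If $m_j=0$, then $D_j=\emptyset$, because $|D|\le L^d/2$.

Let $m_j\ge1$. The mixed pairs determine $D_j$ up to complement. Each is determined by an endpoint of $\partial D$ inside it and a direction. To count the choices of these points, fix an order of $X$. As $D$ is anchored, all endpoints of $\partial D$ are visited by a tour of length at most $CN$ which starts at the first point of $X$ and in each step either moves to a neighbor or jumps to the next point of $X$. List the chosen points in the order of the tour, with repetitions so that there are $m_j$ of them. For each, record the number of jumps since the preceding point, and the displacement since that point or since the last jump, whichever is later. This is a vector in $\Z^{(d+1)m_j}$ of $\ell^1$-norm at most $CN$. An $\ell^1$-ball of radius $n$ in $\Z^k$ has at most $(2e(1+n/k))^k$ points. Hence
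\begin{equation}\label{eq:entropy}
 \bigl|\{D_j\mid D\in\mathcal D_N(X)\}\bigr|\le\exp\bigl(C(j+1)N2^{-j(d-1)}\bigr).
\end{equation}
This also holds if $m_j=0$, and for $j=0$ it is the first claim.

Now write $Y_D=\sum_j(Y_{D_j}-Y_{D_{j+1}})$ and let $u_j:=\tau N2^{-j/8}/50$, so that $\sum_ju_j<\tau N/4$. Since $d\ge3$, only indices with $4^j\le CN$ contribute, and by \eqref{eq:entropy} there are at most $\exp(CN2^{-5j/4})$ pairs $(D_j,D_{j+1})$. Lemma~\ref{la:conc} bounds the probability that some increment exceeds its $u_j$ by
\[
 3\sum_{4^j\le CN}\exp\bigl((C-c\Gamma)N2^{-5j/4}\bigr).
\]
In this sum $N2^{-5j/4}\ge cN^{3/8}$, and the second claim follows.
\end{proof}

\subsection{The Peierls estimate}
Fix $\lambda\ge1$ so large that
\[
 \delta(\ell):=\sum_{N\in\N,\,N\ge\ell}e^{-\lambda N^{1/3}}
\]
satisfies $\delta(1)\le p/10$. In case (H1) we can take an absolute constant for $\lambda$.

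\begin{Proposition}\label{prop:peierls}
The constants $\ve_0$ and $W_0$ can be chosen such that $\theta\le1/2$ and such that, for all $L$, $X$ and $N\ge1$, each of the following events has probability at least $1-e^{-\lambda N^{1/3}}$.
\begin{enumerate}
\item[(a)] Every filled set $P$ with $P\in\mathcal D_N(X)$ or $\T\setminus P\in\mathcal D_N(X)$ has $r(P,\T)\ge\tau N/4$.
\item[(b)] Every $o$-filled set $P\in\mathcal D_N(X)$ with $A\cap P\subseteq\Lambda$ has $r(P,\Lambda)\ge\tau N/4$. Here $o$ and $\Lambda$ are fixed, and $N\ge2d(2d-1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a closed set $P$, apply Lemma~\ref{la:idle} with the columns over $A\cap P$ and the rows over $\partial_BP$ listed last. In case (b) omit the row $o$. As $|\partial_BP|\le N$, with probability at least $1-2e^{CN}\theta^N$ we have $J\le\tau N/4$ for all sets under consideration.

If $P$ is filled, every redundant row over $\partial_BP$ is idle, so $\rho(P)=J$. If $P$ is $o$-filled, the same is true for the matrix without the row $o$. Reinserting this row increases the number of redundant rows over $\partial_BP$ by at most one, so $\rho(P)\le J+1$. In case (b) we have $\tau N\ge pW(2d-1)\ge4$. Thus $\rho(P)\le\tau N/2$ in both cases.

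By Lemma~\ref{la:chain}, with probability at least $1-2e^{-c\Gamma N^{1/3}}$ the right side of \eqref{eq:flipP} is at most $\tau N/4$ for all $P\in\mathcal D_N(X)$, and that of \eqref{eq:flipM} for all $M\in\mathcal D_N(X)$. Lemma~\ref{la:wall} now gives the claimed bounds on $r$. It remains to make $\theta$ small and $\Gamma$ large.
\end{proof}

From now on all parameters of the model are fixed, and constants may depend on them.

\section{Modes on the infinite lattice, Proof of Theorem~\ref{thm:inf}}\label{sec:inf}

To \emph{remove} a vertex means to close it if $p<1$, and to set all hopping entries at it to zero if $p=1$. Let $\omega\setminus X$ arise from $\omega$ by removing all vertices over $X$. The event $\mathcal R_x:=\{\omega\setminus\{x\}=\omega\}$ has a probability $p_0\in(0,1)$, and $\omega\setminus\{x\}$ has law $\PP(\,\cdot\mid\mathcal R_x)$. The events $\mathcal R_x$ with $x$ in one sublattice are independent.

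The following fact is known \cite{Ves,LV}. We include the short proof.

\begin{Lemma}\label{la:finite}
On $\Z^d$, the finitely supported modes are almost surely dense in $\ker H$.
\end{Lemma}

\begin{proof}
Let $\Pi$ project onto $\ker H$, and $\Pi'\le\Pi$ onto the closed span of the finitely supported modes. Let $\Lambda$ be a cube. If a mode vanishes on the two outermost layers of $\Lambda$, its restriction to $\Lambda$ is a mode. Hence
\[
 \Tr(\chi_\Lambda\Pi)\le\dim(\chi_\Lambda\ker H)\le C|\partial\Lambda|+\Tr(\chi_\Lambda\Pi').
\]
Take expectations, divide by $|\Lambda|$ and let $\Lambda$ grow. This gives $\E\Tr\chi_x(\Pi-\Pi')=0$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $o$ be a vertex over $b\in B$, let $x$ be a site and $\Lambda$ a cube. Regard a neighborhood of $\Lambda$ as part of a much larger torus, and put $V:=V(\cK_A^o(\Lambda))$. All contours of $V$ are short, and $h=0$ in \eqref{eq:h}.

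Suppose that $x$ lies in a component of $V$ of diameter at least $\ell$. Then this component is contained in an island $P$, which is anchored at $\{x\}$ and has $N=|\partial P|\ge\ell$. By Lemma~\ref{la:filled}, $P$ is $o$-filled and $r(P,\Lambda)=0$. The sites of $P$ with an extremal coordinate lie in $V$, hence within distance one of $\Lambda$. As $P$ is closed, it follows that $A\cap P\subseteq\Lambda$. Finally, $P$ contains a site of $A$ and all its neighbors. So in each coordinate direction at least $2d-1$ lines meet $P$, and $N\ge2d(2d-1)$. Thus the event in Proposition~\ref{prop:peierls}(b) fails. We have shown
\begin{equation}\label{eq:tail}
 \PP\bigl(x\text{ lies in a component of }V(\cK_A^o(\Lambda))\text{ of diameter at least }\ell\bigr)\le\delta(\ell).
\end{equation}
These events increase with $\Lambda$, and $\cK_A(\Lambda)\subseteq\cK_A^o(\Lambda)$. Together with Lemma~\ref{la:finite}, this proves~(i).

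Every component has diameter at least one. So \eqref{eq:tail} shows that the event
\[
 \mathcal N:=\bigl\{o\text{ is open},\ b\notin V_B,\ b\notin V(\cK_A^o(\Lambda))\text{ for all cubes }\Lambda\bigr\}
\]
has probability at least $p-2\delta(1)\ge p/2$. On $\mathcal N$ all modes vanish over $b$, so $\nu_o\{0\}=0$. Suppose that $H\psi=\delta_o$ for some $\psi\in\ell^2$, which we may take to be supported in $A$. Then $\psi$ becomes a mode when $o$ is removed. The law of the modified configuration is absolutely continuous with respect to $\PP$. By Lemma~\ref{la:finite}, $\psi$ is therefore almost surely a limit of elements of $\bigcup_\Lambda\cK_A^o(\Lambda)$. On $\mathcal N$ these vanish over all neighbors of $b$, contradicting $H\psi(o)=1$. So, almost surely on $\mathcal N$, the vector $\delta_o$ is not in the range of $H$. By the spectral theorem this is~(ii).
\end{proof}

Let $\pi_x:=\Tr(\chi_x\Pi)$, so that $\E\pi_x=z^*$. Define $\pi_x^k$ in the same way, using only the modes supported within distance $k$ of $x$. It depends only on the cells within distance $k+1$ of $x$. The restriction of a mode on $A$ to a component of $V_A$ is again a mode, and likewise for $B$. Hence $\pi_x^k=\pi_x$ unless $x$ lies in such a component of diameter larger than $k$, and
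\begin{equation}\label{eq:local}
 \PP(\pi_x^k\ne\pi_x)\le Ce^{-ck^{1/3}}.
\end{equation}

\section{Modes on the torus, Proof of Theorems~\ref{thm:main} and~\ref{thm:break}}\label{sec:tor}

\subsection{Symmetry breaking}
Call an open vertex $v$ isolated if $H\delta_v=0$. For a subspace $\cE$ of $\cK_A$ or $\cK_B$, let $\cE'$ consist of its elements which vanish at all isolated vertices. We call $\cE$ \emph{extended} if $V(\cE')$ has a component with more than $\sqrt L$ sites. The space $\cK_A$ is spanned by modes supported on single isolated vertices or on single components of $V(\cK_A')$. Therefore $g_A>0$ implies that $\cK_A$ is extended.

\begin{Lemma}\label{la:holes}
Fix $m\in\N$. With probability tending to one, the following holds for all extended subspaces $\cE$ of codimension at most $mW$ in $\cK_A$ or $\cK_B$: every site outside $V(\cE)$ lies in a hole of $V(\cE)$ of diameter at most $L^{1/(3d)}$.
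\end{Lemma}

\begin{proof}
Suppose that $V(\cE)$ has a contour with more than $L^{1/(3d)}$ edges. Lemma~\ref{la:contour} provides a wall $P$ with $N=|\partial P|>L^{1/(3d)}$, bounded either by one short contour or by all long ones. In both cases $P$ or its complement is anchored at a single site. By Lemma~\ref{la:filled}, $P$ is filled and $r(P,\T)\le mW$, which is less than $\tau N/4$ for large $L$. By Proposition~\ref{prop:peierls}(a), the probability that this happens for some $\cE$ is at most $2L^d\delta(L^{1/(3d)})\to0$.

Otherwise all islands and holes have diameter at most $L^{1/(3d)}$, and hence fewer than $\sqrt L$ sites. A component of $V(\cE)$ with more than $\sqrt L$ sites meets none of them. So $h=1$ in \eqref{eq:h}, which implies the claim.
\end{proof}

\begin{Proposition}\label{prop:coex}
The probability that both $\cK_A$ and $\cK_B$ are extended tends to zero.
\end{Proposition}

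\begin{proof}
Fix $m\in\N$ and let $X$ consist of $m$ independent uniform points of $A$, independent of $\omega$. With probability tending to one, their mutual distances exceed $\sqrt L$ and the conclusion of Lemma~\ref{la:holes} holds. We assume both. Let $\cE_X$ be the space of elements of $\cK_A$ which vanish on $X$, and let $R\le mW$ be its codimension. We derive two incompatible bounds on $R$.

\emph{Step 1: $\cE_X$ is extended if $\cK_A$ is.} Removing one uniform site of $A$ produces a law with density $(p_0|A|)^{-1}\sum_{a\in A}1_{\mathcal R_a}$ with respect to $\PP$. This density tends to $1$ in $L^2$. By iteration, the total variation distance between the law of $\omega\setminus X$ and $\PP$ tends to zero. Moreover,
\[
 \cK_A'(\omega\setminus X)=\cE_X'(\omega)\subseteq\cK_A'(\omega).
\]
So the event that $\cE_X$ is extended is contained in the event that $\cK_A$ is extended, and their probabilities differ by $o(1)$.

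\emph{Step 2: a lower bound if $\cE_X$ is extended.} No point of $X$ lies in $V(\cE_X)$. Choose a small hole around each of them. These holes are far apart, and their union $M$ is anchored at $X$, with $N=|\partial M|\ge2dm$. The complement $P$ of $M$ is a wall of $V(\cE_X)$. By Lemma~\ref{la:filled} and Proposition~\ref{prop:peierls}(a), applied conditionally on $X$,
\[
 R\ge r(P,\T)\ge\tau N/4\ge pWm/4
\]
outside an event of probability $\delta(m)$.

\emph{Step 3: an upper bound if $\cK_B$ is extended.} Let $X_0:=X\setminus V(\cK_B)$, and choose a small hole of $V(\cK_B)$ around each point of $X_0$. If $|X_0|\ge pm/16$, the union of these holes has at least $pm/16$ boundary edges and is anchored at $X$. Its complement is a wall with $r=0$. By Proposition~\ref{prop:peierls}(a), with the sublattices exchanged, this has probability at most $\delta(pm/16)$.

Now consider the submatrix of $H$ with columns over $B$ and rows over $A$, the rows over $X$ listed last. The linear relations among all rows form a space of dimension $z_A$, and those among the rows not over $X$ a space of dimension $\dim\cE_X$. So exactly $R$ rows over $X$ are redundant. Over each point of $X\setminus X_0$ all redundant rows are idle, since the elements of $\cK_B$ solve all the equations. Hence $R\le W|X_0|+J$. Lemma~\ref{la:idle} and $pW/32\ge\tau/8$ give $\PP(J>pWm/16)\le\theta^m\le2^{-m}$. Thus
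\[
 R\le pWm/8
\]
outside an event of probability $\delta(pm/16)+2^{-m}$.

The upper limit of the probability in question is therefore at most $\delta(m)+\delta(pm/16)+2^{-m}$. Let $m\to\infty$.
\end{proof}

\subsection{The local terms}
Let $\ell:=\lfloor\sqrt L\rfloor$. For large $L$ the local functions $\pi_x^k$, $k\le\ell$, are defined on the torus and have the same law as on $\Z^d$. Put
\[
 Q_L:=\sum_{x\in\T}\sigma_x(n_x-\pi_x^\ell).
\]

\begin{Lemma}\label{la:S}
With probability tending to one, $\dim\cS_A=\sum_{a\in A}\pi_a^\ell$.
\end{Lemma}

\begin{proof}
Let $\Lambda_a$ be the cube of radius $3\ell$ around $a\in A$. Let $C_a$ be the component of $V(\cK_A(\Lambda_a))$ which contains $a$, if there is one. By \eqref{eq:tail}, with probability tending to one all $C_a$ have diameter less than $\ell$.

A mode on $A$ of diameter at most $\ell$ which meets $C_a$ is then supported in $\Lambda_a$, so its restriction to $C_a$ is a mode. Thus $\cS_A$ is the orthogonal sum of $\cK_A(C_a)$ and a space vanishing on $C_a$. The same holds for the space of modes on $A$ supported within distance $\ell$ of $a$. Hence the projection onto $\cS_A$ has trace $\pi_a^\ell$ over $a$. If $C_a$ does not exist, both quantities vanish. Now sum over $a$.
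\end{proof}

\begin{Lemma}\label{la:clt}
The vector
\[
 L^{-d/2}\Bigl(\sum_x(n_x-pW),\ \sum_x(\pi_x^\ell-z^*),\ Q_L\Bigr)
\]
converges in distribution to a centered Gaussian vector. Its third coordinate is independent of the first two and has a variance $4\beta^2>0$.
\end{Lemma}

\begin{proof}
The field $\pi_x^{j+1}-\pi_x^j$ is bounded and has range of dependence at most $C(j+1)$. So \eqref{eq:local} gives, for arbitrary signs and $1\le k\le\ell$,
\[
 L^{-d/2}\Var\Bigl(\sum_x\pm(\pi_x^\ell-\pi_x^k)\Bigr)^{1/2}\le C\sum_{j\ge k}j^{d/2}e^{-cj^{1/3}}.
\]
It also gives $L^d|\E\pi_0^\ell-z^*|\to0$, and $\E Q_L=0$ by translation invariance. For fixed $k$ in place of $\ell$, the central limit theorem for bounded, finitely dependent fields applies to the centered sums. Letting $k\to\infty$, we obtain the Gaussian limit and the convergence of the covariances. Translation by $e_1$ fixes the first two coordinates and changes the sign of the third. This gives the independence.

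It remains to bound $\Var Q_L$ from below. Let $b\in B$ and $\tilde\omega:=\omega\setminus\{b\}$. On $\Z^d$ consider
\[
 \Delta:=\sum_{x\in\Z^d}\sigma_x\bigl((n_x-\pi_x)(\tilde\omega)-(n_x-\pi_x)(\omega)\bigr).
\]
Isolated vertices do not contribute to $n_x-\pi_x$, so we may regard the removed vertices as deleted. The deletion shrinks the space of modes on $B$ and enlarges that on $A$. The respective codimensions are the dimensions of
\[
 U:=\{\chi_b\varphi\mid\varphi\in\ker H\},\qquad
 U':=\{H\psi\mid\psi\in\ell^2,\ \supp H\psi\subseteq\{b\}\}.
\]
Thus the series converges absolutely, with absolute sum at most $3W$, and
\[
 \Delta=n_b-\dim U-\dim U'.
\]
The spaces $U$ and $U'$ are orthogonal, so $\Delta\ge0$. Almost surely on the event $\mathcal N$ of Section~\ref{sec:inf} we have $U=0$ and $\delta_o\notin U'$, so $\Delta\ge1$. Hence $\E\Delta\ge p/2$.

The difference $Q_L(\tilde\omega)-Q_L(\omega)$ involves only sites within distance $\ell+1$ of $b$, and its law can be computed on $\Z^d$. Estimate \eqref{eq:local} holds for $\tilde\omega$ with an extra factor $1/p_0$. It follows that $\E\bigl(Q_L(\tilde\omega)-Q_L(\omega)\bigr)\to\E\Delta$. For large $L$ we conclude
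\[
 \Cov(Q_L,1_{\mathcal R_b})=p_0\,\E\bigl(Q_L(\tilde\omega)-Q_L(\omega)\bigr)\ge p_0p/4.
\]
The events $\mathcal R_b$, $b\in B$, are independent. Bessel's inequality yields $\Var Q_L\ge p_0p^2L^d/32$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:break}]
By \eqref{eq:index}, Lemma~\ref{la:S} and Proposition~\ref{prop:coex}, with probability tending to one we have $g_A-g_B=Q_L$ and $\min\{g_A,g_B\}=0$. In that case
\begin{equation}\label{eq:exact}
 g_A=\max\{Q_L,0\},\qquad g_B=\max\{-Q_L,0\},\qquad Z_L=\sum_{x\in\T}\pi_x^\ell+|Q_L|.
\end{equation}
Multiplication by $\sigma$ conjugates $H$ to $-H$, so $f^*(0)=\frac12(pW+z^*)$. With \eqref{eq:index} this gives
\[
 f_L(0)-L^df^*(0)=\frac12\sum_x(n_x-pW)+\frac12\sum_x(\pi_x^\ell-z^*)+\frac12|Q_L|.
\]
All three limit laws now follow from Lemma~\ref{la:clt}. Since $\beta>0$, each of the events $Q_L>0$ and $Q_L<0$ has probability tending to $1/2$. In particular, exactly one of $g_A,g_B$ is positive with probability tending to one.

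Finally, suppose $g_A>0$ and $0\notin\supp\cK_A$. By Lemma~\ref{la:holes}, up to an event of probability $o(1)$, the site $0$ lies in a hole of $V(\cK_A)$. This hole is anchored at $\{0\}$, and its complement is a wall with $r=0$. By Proposition~\ref{prop:peierls}(a) this has probability at most $\delta(1)\le1/10$. If instead $g_A=0$ and $0\in\supp\cK_A$, then $0\in\supp\cS_A$, which has probability at most $\delta(1)\le1/10$ by \eqref{eq:tail}. Dividing by $\PP(g_A>0)\to1/2$ and $\PP(g_B>0)\to1/2$ gives the last two assertions of Theorem~\ref{thm:break}.
\end{proof}

\end{document}
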